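# Field-dependent gluing conditions in N=2 WZW models

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study D-branes in N=2 WZW models on compact groups, allowing an arbitrary field-dependent gluing matrix and independent left and right Manin triples. An N=2 brane is conformal at one loop exactly when the phase of its gluing matrix is a twisted moment map for conjugation by the Weyl vector. Its mass then localizes on the maximal torus. For a simply connected group of rank at least six and a generic left triple, we deduce that every such compact brane glues the Cartan currents by a constant rational matrix. In this case a brane exists if and only if a rational isometry of the Cartan subalgebra relates the two triples. With a single triple, A-type branes always exist in rank two. In higher rank they exist for a dense set of triples, but for no generic one.

## 1 Introduction

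Even-dimensional compact groups are the basic examples of N=(2,2) backgrounds with torsion, and their second supersymmetry is encoded in Manin triples. Lindström and Zabzine [1] found the A- and B-type gluing conditions of these models under two assumptions: the gluing matrix $R$ is constant, and both chiralities use the same triple. They left the construction of A-type examples open.

The classical conditions on a field-dependent $R$ are known [2], and they describe generalized complex submanifolds [3]. Examples on $SU(2)\times U(1)$ were given in [4], and families of symmetry-breaking boundary states in [5]. A field-dependent $R$ must also make the boundary beta function vanish. At one loop this means that the Dirac–Born–Infeld (DBI) mass is stationary [6]. On Calabi–Yau and generalized Calabi–Yau spaces, this is achieved by making a certain phase constant [7, 8]. That argument needs a closed pure spinor, which a compact semisimple group with its WZ flux does not have [9].

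Here we remove both assumptions of [1] for compact groups. We find the condition that replaces the constant phase, and we use it to decide when branes exist. To our knowledge this condition, the resulting mass formula, and the rigidity and non-existence statements are new. Throughout, "conformal" means stationary for the DBI mass.

Several tools are borrowed. The calculus of pure spinors on groups comes from [10], and the calibration inequality from [8]. Equivariant localization has been applied to probe branes in AdS backgrounds in [11], where $\kappa$-symmetry supplies the tangent Killing vector. The step in which we rotate the complex structures adapts Verbitsky's argument for trianalytic subvarieties [12].

Section 2 describes the models and their pure spinors. Section 3 treats the classical N=2 conditions, and Section 4 conformal invariance. Section 5 deals with existence, and Section 6 gives examples. The spinor computations are in the Appendix.

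## 2 N=2 WZW models

Let $G$ be a product of a compact simply connected group and a torus, of dimension $2n$. Fix an invariant positive inner product on its Lie algebra $\mathfrak g$. We write $x^{\rm L},x^{\rm R}$ for the left- and right-invariant vector fields and $\flat$ for lowering an index. The torsion is $H(x^{\rm L},y^{\rm L},z^{\rm L})=\langle[x,y],z\rangle$, and $d_H=d+H\wedge$.

N=(2,2) supersymmetry requires two orthogonal complex structures, $J_+$ constant in the left frame and $J_-$ constant in the right frame. (The two frames are interchanged in [1].) The $+i$ eigenspaces $\mathfrak l_\pm$ are subalgebras, so each $(\mathfrak g_{\mathbb C},\mathfrak l_\pm,\bar{\mathfrak l}_\pm)$ is a Manin triple.

These structures are classified [13]. Each $J$ determines a maximal torus $T$, of dimension $r$, and a system of positive roots, such that
$$[h,x]=\alpha(h)\,Jx \tag{2.1}$$
for $h\in\mathfrak t$ and $x$ in the real root plane of $\alpha>0$. The restriction $J|_{\mathfrak t}$ is an arbitrary orthogonal complex structure. We regard roots as vectors in $\mathfrak t$ and put $\rho=\frac12\sum_{\alpha>0}\alpha$.

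The B-type condition is $RJ_+=J_-R$. The A-type condition is the B-type condition for $(J_+,-J_-)$, so it suffices to treat the B-type for all pairs. A left translation fixes $J_+$ and conjugates $J_-$. We may therefore work in a *normal form*, in which $J_\pm$ have the same torus and positive roots. They then agree on $\mathfrak t^\perp$, where we call both $J$. For the single triple of [1], the normal form on $\mathfrak t$ is
$$(J_+,J_-)=(J,J)\ \ \text{(B-type)},\qquad (J_+,J_-)=(J,-w_0Jw_0)\ \ \text{(A-type)}, \tag{2.2}$$
where $w_0$ is the longest element of the Weyl group.

Define
$$v=\tfrac12(\rho^{\rm L}-\rho^{\rm R}),\qquad \xi=\tfrac12(\rho^{\rm L}+\rho^{\rm R})^\flat . \tag{2.3}$$
The Maurer–Cartan equations give $d\xi=-\iota_vH$. The flow of $v$ is $g\mapsto e^{-t\rho/2}ge^{t\rho/2}$. Since $\rho$ is regular, $v$ vanishes exactly on $T$, with normal weights $\langle\alpha,\rho\rangle/2$.

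Differential forms carry the Clifford operators
$$\gamma_+(x)=\iota_{x^{\rm L}}+(x^{\rm L})^\flat\wedge,\qquad \gamma_-(x)=\iota_{x^{\rm R}}-(x^{\rm R})^\flat\wedge . \tag{2.4}$$
They satisfy $\{\gamma_\pm(x),\gamma_\pm(y)\}=\pm2\langle x,y\rangle$ and $\{\gamma_+(x),\gamma_-(y)\}=0$. For real $x$, $\gamma_+(x)$ is Hermitian and $\gamma_-(x)$ is anti-Hermitian. For a skew map $X$ and an orthonormal basis $e_a$, put
$$\Gamma_\pm(X)=\mp\tfrac14\sum_a\gamma_\pm(e_a)\gamma_\pm(Xe_a). \tag{2.5}$$
These are two commuting anti-Hermitian representations, with $[\Gamma_\pm(X),\gamma_\pm(y)]=\gamma_\pm(Xy)$. The same formulas for the group $T$ define operators on $\Lambda\mathfrak t_{\mathbb C}^*$.

In the Appendix we construct forms $\Phi_s$ on $G$, linear in $s\in\Lambda\mathfrak t^*_{\mathbb C}$, with $|\Phi_s|^2=2^{n-r/2}|s|^2$. For $h\in\mathfrak t$ and $x\in\mathfrak t^\perp$ they satisfy
$$\gamma_\pm(h)\Phi_s=\Phi_{\gamma_\pm(h)s},\qquad \gamma_\pm(x\mp iJx)\Phi_s=0, \tag{2.6}$$
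$$\Phi_s|_T=e^{i\rho}s,\qquad d_H\Phi_s=i(\iota_v+\xi\wedge)\Phi_s . \tag{2.7}$$
Here $|_T$ denotes pull-back, and $e^{i\rho}$ is the character $\exp h\mapsto e^{i\langle\rho,h\rangle}$.

Choose $s_0$ to be annihilated by $\gamma_\pm(h\mp iJ_\pm h)$ for all $h\in\mathfrak t$, with $|s_0|^2=2^{r/2}$. Then $\Phi=\Phi_{s_0}$ spans the line of forms annihilated by $\gamma_+(\mathfrak l_+)$ and $\gamma_-(\bar{\mathfrak l}_-)$, and $|\Phi|^2=2^n$.

## 3 N=2 boundary conditions

A *brane* is an immersion $f:\Sigma\to G$ of a closed connected manifold, together with a two-form $F$ such that $dF=f^*H$. We take $\Sigma$ oriented, passing to a double cover if necessary.

At a point of $\Sigma$, consider the operators $\iota_Y+\eta\wedge$ with $Y$ tangent to $\Sigma$ and $f^*\eta=\iota_YF$. They form a maximal isotropic space, which is therefore a graph
$$\tau=\{\gamma_+(x)+\gamma_-(Rx):x\in\mathfrak g\},\qquad R\in O(\mathfrak g). \tag{3.1}$$
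This $R$ is the matrix in the gluing condition $j_-=\pm Rj_+$ for the fermionic currents. As a map of tangent vectors, it is $-1$ on normal directions and $(1-\hat F)(1+\hat F)^{-1}$ on tangent directions, where $F=\langle\hat F\,\cdot,\cdot\rangle$.

Such data define the classical N=1 superconformal boundary conditions. They preserve N=2 exactly when [2, 3]
$$RJ_+=J_-R \tag{3.2}$$
at every point. We then speak of an *N=2 brane*.

We need the calibration inequality of [8] with its normalization and equality case, so we derive it. Let ${\rm vol}_F=\sqrt{\det(1+\hat F)}\,{\rm vol}_\Sigma$, and define a functional $\lambda$ at each point by
$$[e^F\wedge f^*\psi]_{\rm top}=\lambda(\psi)\,{\rm vol}_F .$$
Putting $F$ in canonical form shows that $\lambda(\psi)=(\chi,\psi)$ for a real form $\chi$ of unit norm. Since $\iota_Y(e^Ff^*\psi)$ has no top-degree part, $\lambda$ vanishes on the image of every element of $\tau$. Thus
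$$\lambda\circ\gamma_+(x)=-\lambda\circ\gamma_-(Rx),\qquad \gamma_+(x)\chi=\gamma_-(Rx)\chi . \tag{3.3}$$

Take an orthonormal basis $x_j,J_+x_j$ of $\mathfrak g$. The orthogonal projector onto the forms annihilated by $\gamma_+(\mathfrak l_+)$ is
$$P=\prod_{j=1}^n\tfrac12\big(1+i\gamma_+(x_j)\gamma_+(J_+x_j)\big).$$
For a unit vector $x$, the Hermitian involution $\gamma_+(x)\gamma_-(Rx)$ fixes $\chi$. It anticommutes with $\gamma_+(x)$ and commutes with $\gamma_+(y)$ for $y\perp x$. Hence every non-constant term in the expansion of $P$ has zero expectation value in $\chi$, and $|P\chi|^2=2^{-n}$.

It follows that $|\lambda(\Phi)|=|(P\chi,\Phi)|\le1$, with equality exactly when $P\chi\propto\Phi$. For $z\in\mathfrak l_+$ we have $\gamma_-(R\bar z)P\chi=P\gamma_+(\bar z)\chi=0$. So $P\chi\propto\Phi$ exactly when $R\bar{\mathfrak l}_+=\bar{\mathfrak l}_-$. We have shown that
$$|\lambda(\Phi)|\le1,\quad\text{with equality if and only if } RJ_+=J_-R. \tag{3.4}$$

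On an N=2 brane we can thus write $\lambda(\Phi)=e^{i\theta}$. Let $z_j$ and $z'_j$ be fixed unitary bases of $\mathfrak l_+$ and $\mathfrak l_-$. The form $\bar\Phi$ is a constant multiple of $\prod_j\gamma_+(\bar z_j)\prod_j\gamma_-(z'_j)\Phi$, because the two have the same annihilator and are parallel in the sense of the Appendix. Apply $\lambda$, and use (3.3) to replace each $\gamma_+(\bar z_j)$ by $\gamma_-(R\bar z_j)$. This gives $\overline{\lambda(\Phi)}={\rm const}\cdot\overline{\det_{\mathbb C}R}\,\lambda(\Phi)$, that is,
$$e^{2i\theta}={\rm const}\cdot\det\nolimits_{\mathbb C}(R:\mathfrak l_+\to\mathfrak l_-). \tag{3.5}$$

Using (3.3) twice gives $\lambda\circ\gamma_+(x)\gamma_+(y)=\lambda\circ\gamma_-(Rx)\gamma_-(Ry)$ for $x\perp y$. An N=2 brane therefore also obeys
$$\lambda\circ\big(\Gamma_+(J_+)+\Gamma_-(J_-)\big)=0, \tag{3.6}$$
which is the pointwise form of the charge constraint of [14].

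## 4 N=2 superconformal boundary conditions

The DBI mass is $M=\int_\Sigma{\rm vol}_F$. A brane is conformal if $M$ is stationary under all variations
$$\delta f=V,\qquad \delta F=f^*\iota_VH+da .$$
These variations need not preserve (3.2).

Start from an N=2 brane, and keep its function $\theta$ fixed during the variation. By (3.4), $M\ge{\rm Re}\int e^{-i\theta}e^Ff^*\Phi$, with equality at the starting point. The two sides therefore have the same first variation.

Extend $a$ to a covector of $G$ along $f$, and write $u=\iota_V+a\wedge=\gamma_+(u_+)+\gamma_-(u_-)$. Cartan's formula gives
$$\delta(e^Ff^*\Phi)=e^Ff^*(u\,d_H\Phi)+d\big(e^Ff^*(u\Phi)\big).$$
We insert (2.7), integrate by parts, and move $d\theta$ past $u$. Their anticommutator is real and drops out of the real part, leaving
$$\delta M={\rm Re}\int_\Sigma ie^{-i\theta}\lambda(u\,b\,\Phi)\,{\rm vol}_F,\qquad b=\iota_v+(\xi-d\theta)\wedge . \tag{4.1}$$
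Let $\nabla_\pm\theta$ be the gradient of $\theta$ in the left and right frames. Then
$$b=\gamma_+(b_+)+\gamma_-(b_-),\qquad b_\pm=\pm\tfrac12(\rho-\nabla_\pm\theta).$$

Now put
$$x=\tfrac12(1+iJ_+)b_++\tfrac12(1-iJ_+)R^{-1}b_- .$$
We have $x-b_+\in\mathfrak l_+$ and, by (3.2), $Rx-b_-\in\bar{\mathfrak l}_-$. Hence $b\Phi=(\gamma_+(x)+\gamma_-(Rx))\Phi$. Moving this operator to the left of $u$ and using (3.3), we get
$$\lambda(ub\Phi)=2\langle u_+-R^{-1}u_-,x\rangle e^{i\theta}.$$
Therefore
$$\delta M=-\int_\Sigma\big\langle u_+-R^{-1}u_-,\ J_+(b_+-R^{-1}b_-)\big\rangle\,{\rm vol}_F . \tag{4.2}$$
Since $u_\pm$ are arbitrary, $M$ is stationary exactly when $Rb_+=b_-$, that is, when $b\in\tau$.

**Result 1.** *An N=2 brane is conformal if and only if*
$$R(\rho-\nabla_+\theta)=-(\rho-\nabla_-\theta), \tag{4.3}$$
*with $\theta$ given by (3.5). Equivalently, $v$ is tangent to the brane and*
$$\iota_vF=f^*\xi-d\theta . \tag{4.4}$$

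No symmetry of the brane was assumed, yet conformal invariance forces one. For a torus $\rho=0$, and we recover the constant phase of [7, 8].

Consider now, on a conformal N=2 brane, the forms $\beta_s=e^{-i\theta}e^Ff^*\Phi_s$. By (2.7) and (4.4),
$$d\beta_s=ie^{-i\theta}e^F\big(\iota_v+(f^*\xi-d\theta)\wedge\big)f^*\Phi_s=i\,\iota_v\beta_s .$$

The localization theorem [15] states the following. If $v$ is a Killing field on a closed oriented manifold and $(d-i\iota_v)\beta=0$, then
$$\int\beta=\sum_Z\int_Z\frac{\beta}{e(Z)},\qquad e(Z)=\prod_j\Big(\nu_j+\frac{im_j}{2\pi}\Big).$$
The sum runs over the components $Z$ of the zero set of $v$. The normal bundle of $Z$ carries the complex structure for which the weights $m_j$ of $v$ are positive, and $\nu_j$ are its Chern roots.

In our case the zero set is $f^{-1}(T)$, and each $m_j$ is one of the numbers $\langle\alpha,\rho\rangle/2$. Along $Z$, equation (4.4) reads $d\theta=f^*\rho^\flat$. So $\zeta_Z=e^{-i\theta}f^*e^{i\rho}$ is constant on $Z$. Define the *charge* of the brane by $Q(s)=\int_\Sigma\beta_s$, and note that $Q(s_0)=M>0$.

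**Result 2.** *Every conformal N=2 brane meets $T$, and*
$$Q(s)=\sum_Z\zeta_Z\int_Z\frac{e^Ff^*s}{e(Z)},\qquad M=Q(s_0). \tag{4.5}$$

Finally, apply (3.6) to $\Phi_s$. By (2.6), each root plane contributes $\pm i/2$ to $\Gamma_\pm(J_\pm)$, and these contributions cancel. What remains is
$$Q\circ\big(\Gamma_+(J_+|_{\mathfrak t})+\Gamma_-(J_-|_{\mathfrak t})\big)=0 . \tag{4.6}$$

## 5 Existence of A- and B-type branes

From now on $G$ is simply connected, hence semisimple, and $J_\pm$ denote the restrictions to $\mathfrak t$. In units $2\pi\alpha'=1$, consistency of the WZ term requires [16]
$$\int_CH-\int_SF\in2\pi\mathbb Z \tag{5.1}$$
for every two-cycle $S$ in $\Sigma$ and three-chain $C$ in $G$ with $\partial C=f(S)$. We call a conformal N=2 brane satisfying (5.1) *admissible*.

Let $\Lambda=\ker\exp\subset\mathfrak t$. A subspace or endomorphism of $\mathfrak t$ is *rational* if it is defined over $\mathbb Q$ in a basis of $\Lambda$. Let $K$ be the countable field of real numbers algebraic over $\mathbb Q(\pi)$. The phrase "defined over $K$" refers to the same basis.

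**Arithmetic of the charge.** The case $S=0$ of (5.1) quantizes the levels. The period of $H$ on a root $SU(2)$ is, up to sign, the squared length of the corresponding coroot in $\Lambda$. Together with $\alpha(\Lambda)\subset2\pi\mathbb Z$, this gives
$$\langle\Lambda,\Lambda\rangle\subset\pi\mathbb Q,\qquad \rho\in\Lambda\otimes\mathbb Q,\qquad \langle\alpha,\rho\rangle\in\pi\mathbb Q . \tag{5.2}$$
In particular $e(Z)$ has coefficients in $\mathbb Q(i)$.

Next let $C$ be a three-chain with boundary in $T$. Group inversion reverses $H$ and acts trivially on $H_2(T)$. So $C$ minus its inverted copy can be closed up by a chain in $T$, where $H$ vanishes. The resulting cycle has period $2\int_CH$, whence
$$\int_CH\in\pi\mathbb Z . \tag{5.3}$$
Since $H_2(G)=0$, equation (5.1) shows that $F|_Z$ has periods in $\pi\mathbb Z$.

It remains to compare the phases $\zeta_Z$. By (5.2), the flow of $v$ on $G$ has an integer period $p$. The time-$p$ map on $\Sigma$ is an isometry with trivial differential at a fixed point, so it too is the identity.

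Join $Z$ to $Z'$ by a path $\sigma$ in $\Sigma$. Join the images of its endpoints by a path $\sigma'$ in $T$, and choose a disc $D$ in $G$ with $\partial D=f(\sigma)-\sigma'$. Over one period, $\sigma$ sweeps out a two-cycle $S$. The disc sweeps out a chain $C$, which we orient so that $\partial C=f(S)$. Equation (4.4) and $d\xi=-\iota_vH$ imply that $F$ is invariant and that
$$\int_SF=p\int_\sigma(f^*\xi-d\theta),\qquad \int_CH=p\int_Dd\xi=p\Big(\int_\sigma f^*\xi-\int_{\sigma'}\rho^\flat\Big).$$
Condition (5.1) now says $(\zeta_Z/\zeta_{Z'})^p=1$.

Inserting these facts in (4.5), we find that, *up to one overall phase, $Q$ takes values in $K(i)$ on forms with integer periods.*

**Construction of branes.** Take a brane inside $T$ whose gluing matrix $R_{\mathfrak t}$ on $\mathfrak t$ intertwines $J_\pm$ and has constant complex determinant. The root directions are Dirichlet, so as a brane in $G$ it has
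$$R=R_{\mathfrak t}\oplus(-{\rm Ad}_{\exp h})\quad\text{at the point }\exp h . \tag{5.4}$$
This satisfies (3.2), and (3.5) gives $d\theta=f^*\rho^\flat=f^*\xi$. As $v=0$ on $T$, Result 1 shows that the brane is conformal.

Suppose that $J_-=OJ_+O^{-1}$ with $O$ rational and orthogonal. Take the subtorus with Lie algebra $W=(1+O)\mathfrak t$, and put $\hat F=(1-O)(1+O)^{-1}$ on $W$. Then $R_{\mathfrak t}=O$. By (5.2) and (5.3), the periods in (5.1) lie in $\pi\mathbb Q$. A finite cover of the subtorus is therefore admissible. Such branes are of the symmetry-breaking kind considered in [5].

Rational orthogonal maps are dense in $O(\mathfrak t)$, since reflections generate $O(\mathfrak t)$ and rational vectors are dense. So for each $J_+$ we obtain branes for a dense set of $J_-$. If $r=2$ then $J_-=\pm J_+$, and the identity or a rational reflection will do.

For the A-type pair in (2.2), suppose that $JW'=W'^\perp$ for a rational subspace $W'$. Reflection in $W'$ anticommutes with $J$, and its product with $w_0$ is a suitable $O$. Every $J$ has a real subspace with this property, and an arbitrarily small rotation makes that subspace rational. Hence the $J$ covered by this construction are dense.

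**The converse.** Let $r\ge4$. Each $J_\pm$ lies in a simple ideal $\mathfrak a_\pm$ of $\mathfrak{so}(\mathfrak t)$, defined over $K$. This ideal is all of $\mathfrak{so}(\mathfrak t)$ if $r\ge6$, and one of the two $\mathfrak{su}(2)$ factors if $r=4$.

We call $J_+$ *generic* if it lies in no proper subspace of $\mathfrak a_+$ defined over $K$. Each component of the space of orthogonal complex structures is a connected analytic manifold spanning its ideal. The non-generic structures therefore form a countable union of proper analytic subsets, which has measure zero.

Assume that $J_+$ is generic and that an admissible brane exists. Put
$$\mathfrak m=\{(X,Y)\in\mathfrak a_+\oplus\mathfrak a_-:\ Q\circ(\Gamma_+(X)+\Gamma_-(Y))=0\}.$$
This is a Lie subalgebra defined over $K$. It contains $(J_+,J_-)$ by (4.6). It does not contain $(J_+,0)$, because $\Gamma_+(J_+)s_0=\frac{ir}4s_0$ and $Q(s_0)\neq0$.

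By genericity, $\mathfrak m$ projects onto $\mathfrak a_+$. Then $\mathfrak m\cap(\mathfrak a_+\oplus0)$ is a proper ideal of $\mathfrak a_+$, hence zero. So $\mathfrak m$ embeds in $\mathfrak a_-$, which has the same dimension as $\mathfrak a_+$. It follows that $\mathfrak m$ is the graph of a Lie algebra isomorphism
$$\varphi:\mathfrak a_+\to\mathfrak a_-\ \text{ defined over }K,\qquad J_-=\varphi(J_+). \tag{5.5}$$
Only countably many $J_-$ have this form.

The A-type pair in (2.2) is not among them. If it were, the subspace on which $\varphi(X)=-w_0Xw_0$ would be defined over $K$ and contain $J$, so it would be all of $\mathfrak a_+$. But $X\mapsto-w_0Xw_0$ reverses the sign of brackets, and $\mathfrak a_+$ is not abelian.

We now pass from the charge to the gluing matrix. For $X\in\mathfrak a_+$, the operator $U=\exp(\Gamma_+(X)+\Gamma_-(\varphi X))$ is unitary, and $Q\circ U=Q$. The form $Us_0$ plays the role of $s_0$ for the rotated pair
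$$J'_+=e^XJ_+e^{-X},\qquad J'_-=\varphi(J'_+),$$
with the structure on the root planes unchanged. We have
$$\int_\Sigma e^{-i\theta}\lambda(\Phi_{Us_0})\,{\rm vol}_F=Q(Us_0)=Q(s_0)=\int_\Sigma{\rm vol}_F .$$
The inequality (3.4) for the rotated pair must therefore be saturated everywhere. So at every point, $R$ intertwines every rotated pair.

The differences $J'_+-J''_+$ of two rotated structures vanish on $\mathfrak t^\perp$. They span a non-zero ideal of $\mathfrak a_+$, hence all of it. Thus
$$RX=\varphi(X)R\qquad\text{for all }X\in\mathfrak a_+, \tag{5.6}$$
where $X$ and $\varphi(X)$ are extended by zero on $\mathfrak t^\perp$. Taking $X=J_+$ shows that $R$ preserves $\mathfrak t$, and hence $\mathfrak t^\perp$.

Let $r\ge6$. Only scalars commute with $\mathfrak{so}(\mathfrak t)$, so (5.6) fixes $R|_{\mathfrak t}$ up to sign. Since $\Sigma$ is connected, $O=R|_{\mathfrak t}$ is constant.

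To see that $O$ is rational, take a component $Z$ of $f^{-1}(T)$, which exists by Result 2. At a point of $Z$ with image $g$, the tangent space of $\Sigma$ in the left frame is $(1+{\rm Ad}_g^{-1}R)\mathfrak g$. The tangent space of $Z$ is its intersection with $\mathfrak t$, which is the fixed subspace $W=(1+O)\mathfrak t$. As $Z$ is compact, it finitely covers a translate of a subtorus with Lie algebra $W$. So $W$ is rational.

By (3.1), $F|_Z$ is the constant form with $\hat F=(1-O)(1+O)^{-1}$ on $W$. Its periods lie in $\pi\mathbb Z$, so $\hat F$ is rational by (5.2). Hence $O$, which equals $(1-\hat F)(1+\hat F)^{-1}$ on $W$ and $-1$ on the orthogonal complement, is rational.

**Result 3.** *Let $G$ be compact and simply connected, of even rank $r$, with $J_\pm$ in normal form.*

1. *If $J_-=OJ_+O^{-1}$ for a rational orthogonal $O$, an admissible brane exists. This covers every pair when $r=2$, and a dense set of $J_-$ for each $J_+$ in general.*
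2. *If $r\ge6$ and $J_+$ is generic, this condition is also necessary. Moreover, for every admissible brane, $R$ preserves $\mathfrak t$ and $R|_{\mathfrak t}$ is constant and rational.*
3. *If $r=4$ and $J_+$ is generic, the set of $J_-$ with an admissible brane is countable and dense.*
4. *With a single Manin triple, admissible A-type branes always exist if $r=2$. If $r\ge4$, they exist for a dense set of triples and for no generic triple.*

## 6 Summary and discussion

For a field-dependent gluing matrix, the algebraic condition (3.2) has to be supplemented by (4.3). This ties every conformal N=2 brane to the maximal torus, and flux quantization then makes existence an arithmetic question. For a generic triple in rank at least six, the constancy of $R$ assumed in [1] becomes a consequence on the Cartan subalgebra. For B-type branes with a single such triple, $O$ commutes with $J$ and hence with all of $\mathfrak{so}(\mathfrak t)$, so $R|_{\mathfrak t}=\pm1$.

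The constant solutions of [1] fit in as follows. There $-R$ is an automorphism. In normal form it preserves $T$ and the positive roots, so $R\rho=-\rho$, and (4.3) holds with constant $\theta$. For the conjugacy class of a regular element $\exp h$, the fixed points form a Weyl orbit and (4.5) becomes the Weyl denominator:
$$M=\prod_{\alpha>0}\frac{8\pi\,|\sin(\alpha(h)/2)|}{\langle\alpha,\rho\rangle}.$$
This is the known DBI mass of these branes [17].

We can also see why constant A-type examples are scarce. By (2.2), they require a Dynkin diagram symmetry that anticommutes with $J|_{\mathfrak t}$. Such a symmetry is traceless, so it fixes no node. Among simple groups this leaves only $SU(2m+1)$. Thus $G_2$ and $Sp(2)$ have no constant A-type gluing, although (5.4) gives them A-type branes along closed geodesics.

For an explicit model with no A-type brane, take any $G$ of rank four, such as $F_4$. Let $I_1,I_2,I_3$ be an orthogonal quaternion triple on $\mathfrak t$ defined over $K$, and put
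$$J=\frac{2yI_1+2y^2I_2+(1-y^2-y^4)I_3}{1+y^2+y^4},\qquad y=e^\pi .$$
Since $\pi$ and $e^\pi$ are algebraically independent [18], the three coefficients are linearly independent over $K$. So $J$ is generic, and there is no admissible A-type brane at any level.

Our results concern smooth compact branes with an abelian gauge field, at one loop. We have not proved their analogues for exact boundary states. An exact existence criterion in rank four, or for non-generic triples, also remains open.

## Appendix: the forms $\Phi_s$

Use the left frame, and let $c_{abc}=\langle[e_a,e_b],e_c\rangle$. Write $\varepsilon^a$ and $\iota^a$ for exterior and interior multiplication, and put $\gamma^a=\iota^a+\varepsilon^a$ and $\tilde\gamma^a=\iota^a-\varepsilon^a$. At the point $g$ we have $\gamma_+(x)=\gamma(x)$ and $\gamma_-(x)=\tilde\gamma({\rm Ad}_g^{-1}x)$.

The operators $\frac14c_{abc}\tilde\gamma^b\tilde\gamma^c$ represent $\mathfrak g$ and vanish on its centre. They integrate to a real orthogonal representation $\mathcal S$ of $G$ on $\Lambda\mathfrak g^*$. This commutes with $\gamma$ and acts on $\tilde\gamma$ by ${\rm Ad}$. Call a form *parallel* if $\psi(g)=\mathcal S(g)^{-1}\psi(1)$. Parallel forms have constant norm, and each $\gamma_\pm(x)$ maps parallel forms to parallel forms.

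Since $d=\varepsilon^ae_a^{\rm L}-\frac12c_{abc}\varepsilon^a\varepsilon^b\iota^c$, a parallel form satisfies
$$d_H\psi=c_{abc}\big(-\tfrac14\varepsilon^a\tilde\gamma^b\tilde\gamma^c-\tfrac12\varepsilon^a\varepsilon^b\iota^c+\tfrac16\varepsilon^a\varepsilon^b\varepsilon^c\big)\psi
=-\tfrac1{24}c_{abc}\big(\gamma_+^a\gamma_+^b\gamma_+^c-\gamma_-^a\gamma_-^b\gamma_-^c\big)\psi . \tag{A.1}$$
Indeed, by the antisymmetry and ${\rm Ad}$-invariance of $c_{abc}$, both operators equal $-c_{abc}(\frac14\varepsilon^a\iota^b\iota^c+\frac1{12}\varepsilon^a\varepsilon^b\varepsilon^c)$. This identity is due to Alekseev, Bursztyn and Meinrenken [10].

Let $\omega=\langle J\cdot,\cdot\rangle$ on $\mathfrak t^\perp$, extended by zero. Define $\Phi_s$ to be the parallel form with $\Phi_s(1)=s\wedge e^{i\omega}$. Its norm and (2.6) are checked directly at the identity.

For a unit vector $x$ in a root plane, (2.6) gives $\gamma_\pm(x)\gamma_\pm(Jx)\Phi_s=-i\Phi_s$. By (2.1), the generator of $\mathcal S$ along $h\in\mathfrak t$ therefore acts on $\Phi_s(1)$ as $-i\langle\rho,h\rangle$. This proves the first equation of (2.7).

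For the second, reorder each cubic term in (A.1) so that the annihilators in (2.6) stand on the right. An ordered term either kills $\Phi_s$ or has as coefficient a component of $c$ on a Borel subalgebra, where $c$ vanishes. Only single contractions remain. Their antisymmetric part is $-i\omega_{ab}$ for both chiralities.

By (2.1), $[x,Jx]=\alpha$ for a unit vector $x$ in the root plane of $\alpha$. Hence $c_{abc}\omega_{ab}e_c=4\rho$, and
$$c_{abc}\gamma_\pm^a\gamma_\pm^b\gamma_\pm^c\,\Phi_s=-3i\,c_{abc}\omega_{ab}\gamma_\pm^c\,\Phi_s=-12i\,\gamma_\pm(\rho)\Phi_s .$$
Then (A.1) gives $d_H\Phi_s=\frac i2(\gamma_+(\rho)-\gamma_-(\rho))\Phi_s=i(\iota_v+\xi\wedge)\Phi_s$.
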